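\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lip}{\mathscr L}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Exponential Tails from Devroye Inequality.\\
Applications to the Almost-Sure Central Limit Theorem\\
and to the Integrated Periodogram}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Devroye inequality bounds the variance of the separately H\"older functions of a process. We prove that, for a stationary process, it forces exponential concentration at most dyadic scales. Consequently the almost-sure central limit theorem of Chazottes, Collet and Schmitt extends from Lipschitz test functions to test functions of exponential growth, with no assumption on the covariance. In particular it holds in every Wasserstein distance. Moreover the partial sums are almost surely $O(\sqrt n\,\log\log n)$. An example, built in the appendix, shows that both results are optimal up to a numerical factor. We also show that the worst-case mean square error of the integrated periodogram under Devroye inequality is of order $(\log n)^2/n$.

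\bigskip
\noindent{\bf Keywords}. Devroye inequality, almost-sure central limit theorem, Wasserstein distances, iterated logarithm, integrated periodogram.
\end{abstract}

\tableofcontents

\section{Introduction and set-up}

Suppose that all we know about the dependence in a stationary process is a bound on the variance of regular functions of the sample. Chazottes, Collet and Schmitt \cite{CCS} showed that such a bound, called Devroye inequality, controls many statistical estimators. In particular they proved an almost-sure central limit theorem in the Kantorovich distance, assuming in addition the usual central limit theorem and a summable auto-covariance. That theorem concerns test functions of linear growth. The inequality is now known for many dynamical systems \cite{CCS0,CCRV,CG,CMU}, but the almost-sure theorem drawn from it in \cite{CCRV,CG,CMU} has kept the same form.

One might expect a hypothesis on second moments to say nothing about test functions growing faster than $x^2$. Our main result, Theorem \ref{main}, is that it handles test functions of exponential growth, with an explicit exponent. Theorem \ref{optimal} shows that one cannot go further, even under all the hypotheses of \cite{CCS}. We then turn to the integrated periodogram, for which we replace the bound $(\log n)^{4/3}n^{-2/3}$ of \cite{CCS} by the sharp order $(\log n)^2n^{-1}$.

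Let $(X_k)$ be a bounded stationary process with values in $\R^d$, and fix $\eta\in\,]0,1]$. For $K:(\R^d)^n\to\R$, let $L_j(K)$ be the $\eta$-H\"older constant of $K$ in its $j$-th variable, taken uniformly in the other variables.

\begin{definition}[Devroye inequality]
The process satisfies Devroye inequality with exponent $\eta$ and constant $D$ if, for all $n$ and all $K$,
\begin{equation}\label{DEV}
\var K(X_1,\dots,X_n)\le D\sum_{j=1}^nL_j(K)^2 .
\end{equation}
\end{definition}

We assume (\ref{DEV}) for one value of $\eta$. Let $u:\R^d\to\R$ have $\eta$-H\"older constant $L_u\in\,]0,\infty[$, and put
$$
Y_k=u(X_k)-\E u(X_1),\qquad S_n=Y_1+\dots+Y_n,\qquad v=L_u\sqrt D .
$$
If $F:\R^n\to\R$ is $c_j$-Lipschitz in its $j$-th variable, then (\ref{DEV}) gives
\begin{equation}\label{Y}
\var F(Y_1,\dots,Y_n)\le v^2\sum_{j=1}^nc_j^2 .
\end{equation}

Theorems \ref{tail} and \ref{main} use only (\ref{Y}) and stationarity, so the state space could be any metric space. For instance they apply to Lipschitz observables on Young towers with a square-integrable return time. There (\ref{Y}) holds by \cite{CG}, while the moments of $S_n/\sqrt n$ of order larger than two are in general unbounded.

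We write $x_+=\max(x,0)$ and $T_r(x)=\max(-r,\min(x,r))$. The letter $C$ denotes constants which may change from line to line.

\section{Concentration along dyadic scales}

Let $\Lip_n$ be the set of functions $F:\R^n\to\R$ such that
$$
|F(y)-F(y')|\le n^{-1/2}\sum_{j=1}^n|y_j-y_j'| .
$$
This set contains the constants and is stable under maxima and minima. We identify $F$ with the random variable $F(Y_1,\dots,Y_n)$, whose variance is at most $v^2$. Define
$$
\alpha_n(t)=\sup_{Z\in\Lip_n}\PP(Z-\E Z>vt).
$$
Chebyshev's inequality gives $\alpha_n(t)\le t^{-2}$. On average over the scales, much more is true.

\begin{theorem}\label{tail}
For every $\theta\in\,]0,1[$ there is a constant $C$, depending only on $\theta$, such that for all integers $a,N\ge1$ and all $t\ge1$,
$$
\sum_{k=1}^N\alpha_{a2^k}(t)\le C\Big(Ne^{-\theta t}+\frac1t\Big).
$$
\end{theorem}

\noindent{\bf Remark}. Exponential tails are known to follow from a Poincar\'e inequality \cite{GM}, and from any dimension-free Euclidean concentration of product measures \cite{T,GRS}. Theorem \ref{tail} is in the same spirit. Here, however, the right side of (\ref{Y}) does not become small when the gradient of $F$ lives on a rare event, and there is no independence.

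\medskip

The idea is that a heavy tail at one scale allows us to build a Lipschitz function with a larger variance than those available at smaller scales. Since all these variances are at most $v^2$, this cannot happen often. In the rest of this section we normalise $v=1$, and we set
$$
s_t(n)=\sup\{\var F:\ F\in\Lip_n,\ |F|\le2t\}\in[0,1].
$$

\begin{lemma}\label{gain}
Let $\theta\in\,]0,1[$ and $\delta=(1-\theta^2)/3$. There is $C=C(\theta)$ such that for all $t>0$, all integers $n\ge1$ and $m\ge e^{4t}$, and all $Z\in\Lip_{mn}$ with $\E Z=0$,
$$
\delta\,\E\big(\min(Z,2t)-t\big)_+^2\le s_t(mn)-s_t(n)+Ce^{-\theta t}.
$$
\end{lemma}

\begin{proof}
Take $F\in\Lip_n$ with $|F|\le2t$. For $1\le i\le m$ let
$$F_i=F(Y_{(i-1)n+1},\dots,Y_{in})-\E F .$$
We introduce uniform signs $\varepsilon_1,\dots,\varepsilon_m$ and a variable $\tau\ge0$ with density $\theta e^{-\theta\tau}$, independent of each other and of the process. The average over $(\varepsilon,\tau)$ is denoted by $\av{\cdot}$. The symbols $\E$, $\PP$ and $\var$ refer to the process, with $(\varepsilon,\tau)$ fixed. Put
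$$
G=\frac1{\sqrt m}\sum_{i=1}^m\varepsilon_iF_i,\qquad
V=\av{G^2}=\frac1m\sum_{i=1}^mF_i^2 .
$$
For every $\varepsilon$ we have $G\in\Lip_{mn}$. By stationarity, $\E G=0$ and $\E V=\var F\le1$.

Since $|F_i|\le4t$, the function $V$ is $8t/(m\sqrt n)$-Lipschitz in each variable. Hence $\var V\le64t^2/m\le64e^{-2t}$. On the event $B=\{V>1+\delta\}$ we have $V-\E V>\delta$, so that $V\le2\delta^{-2}(V-\E V)^2$. Therefore
\begin{equation}\label{bad}
\E(V\one_B)\le Ce^{-2t}.
\end{equation}

\emph{Step 1: a new function.} Let $\tilde Z=\min(Z,2t)$, $\lambda=t-\tau$, $\lambda_0=2/\sqrt\delta$, and
$$
\Delta=(\tilde Z-\lambda-G)_+,\qquad \Gamma=2G\Delta+(1-\delta)\Delta^2 .
$$
Define $H=G+\Delta=\max(G,\tilde Z-\lambda)$ if $\lambda\ge\lambda_0$, and $H=G$ otherwise. In both cases $H\in\Lip_{mn}$.

If $\lambda\ge\lambda_0$, then $\PP(\Delta>0)\le\PP(Z-G>\lambda_0)\le4/\lambda_0^2=\delta$. By the Cauchy--Schwarz inequality $(\E\Delta)^2\le\delta\,\E\Delta^2$, whence
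$$\var H\ge\E G^2+\E\Gamma .$$
If $\lambda<\lambda_0$, we use $\Gamma\le(G+\Delta)^2-G^2\le(\tilde Z-\lambda)^2$ and $\E\tilde Z^2\le1$ to get
$$\var H=\E G^2\ge\E G^2+\E\Gamma-2-2\lambda^2 .$$
The density of $\lambda$ is at most $\theta e^{\theta\lambda}e^{-\theta t}$. Averaging, we obtain
\begin{equation}\label{step1}
\av{\var H}\ge\var F+\E\av{\Gamma}-Ce^{-\theta t}.
\end{equation}

\emph{Step 2: a lower bound for $\av\Gamma$.} In this step the sample is fixed. For $g\in\R$ put $y=\tilde Z-t-g$, and let $\varphi(g)$ and $\psi(g)$ be the averages over $\tau$ of $(y+\tau)_+$ and $(y+\tau)_+^2$. Explicitly,
$$
(\varphi,\psi)=
\begin{cases}
(e^{\theta y}/\theta,\ 2e^{\theta y}/\theta^2)&\text{if }y\le0,\\
(y+1/\theta,\ y^2+2y/\theta+2/\theta^2)&\text{if }y\ge0 .
\end{cases}
$$
Thus $2\varphi\le\theta\psi$, and $\log\varphi$ is $\theta$-Lipschitz. The second property gives, for all real $g$ and $a$,
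$$
\frac{|\varphi(g+a)-\varphi(g-a)|}{\varphi(g+a)+\varphi(g-a)}\le\tanh(\theta|a|)\le\theta|a| .
$$
Take $a=F_i/\sqrt m$ and average first over $\varepsilon_i$. We get $\av{\varepsilon_ia\,\varphi(G)}\ge-\theta a^2\av{\varphi(G)}$. Summing over $i$ yields
$$
2\av{G\Delta}=2\av{G\varphi(G)}\ge-2\theta V\av{\varphi(G)}\ge-\theta^2V\av{\Delta^2}.
$$
Outside $B$ we have $\theta^2V\le\theta^2+\delta=1-2\delta$, so $\av\Gamma\ge\delta\av{\Delta^2}$. On $B$ we use the pointwise bound $\Gamma\ge\delta\Delta^2-3G^2$, which holds because $1-2\delta\ge1/3$. Finally $\av{\Delta^2}\ge(\tilde Z-t)_+^2$ by Jensen's inequality, since $\av G=0$ and $\tau\ge0$. Altogether,
\begin{equation}\label{step2}
\av\Gamma\ge\delta(\tilde Z-t)_+^2-3V\one_B .
\end{equation}

\emph{Step 3: truncation.} Let $H'=T_{2t}(H)$, so that $\var H'\le s_t(mn)$. Since $G\le H\le\max(G,2t)$, we have $|H-H'|\le(|G|-2t)_+$. Both $H$ and $H'$ have standard deviation at most one, hence
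$$
\var H-\var H'\le2\big(\E(|G|-2t)_+^2\big)^{1/2}.
$$
Outside $B$ we have $V\le2$, and Hoeffding's inequality gives $\av{\one_{|G|>x}}\le2e^{-x^2/4}$. Consequently $\av{(|G|-2t)_+^2}\le8e^{-t^2}+V\one_B$. With (\ref{bad}) and Jensen's inequality, this gives
$$\av{\var H}\le s_t(mn)+Ce^{-t}.$$
We combine this with (\ref{bad}), (\ref{step1}) and (\ref{step2}), and take the supremum over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Choose $\theta'$ with $\theta<\theta'<\min(1,2\theta)$. Put $t'=\theta t/\theta'$, so that $t'<t<2t'$, and $\ell=\lceil6t\rceil$, so that $2^\ell\ge e^{4t'}$. If $Z>t$, then $\min(Z,2t')-t'\ge(1-\theta/\theta')t$. For $k>\ell$, Lemma \ref{gain} with parameters $\theta'$, $t'$ and $m=2^\ell$ therefore gives
$$
t^2\alpha_{a2^k}(t)\le C_1\big(s_{t'}(a2^k)-s_{t'}(a2^{k-\ell})\big)+C_2e^{-\theta t},
$$
where $C_1,C_2$ depend only on $\theta$. The sum of the differences over $\ell<k\le N$ telescopes and is at most $\ell$. For $k\le\ell$ we use $t^2\alpha_{a2^k}(t)\le1$. Since $\ell\le7t$, the theorem follows.
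\end{proof}

\section{Almost-sure central limit theorem}

Let $D_n=\sum_{k\le n}1/k$. We consider the random probability measures
$$
\A_n=\frac1{D_n}\sum_{k=1}^n\frac1k\,\delta_{S_k/\sqrt k}
$$
and their means $\Ab_n=\E\A_n$. For $\theta\ge0$, and for probability measures $\nu_1,\nu_2$ on $\R$ with distribution functions $F_1,F_2$, set
$$
\kappa_\theta(\nu_1,\nu_2)=\int_\R e^{\theta|x|}\,|F_1(x)-F_2(x)|\,dx .
$$
This is the supremum of $\int g\,d(\nu_1-\nu_2)$ over the functions with $|g'(x)|\le e^{\theta|x|}$. In particular $\kappa_0$ is the Kantorovich distance.

Here is our main result.

\begin{theorem}\label{main}
Assume Devroye inequality (\ref{DEV}), and let $v=L_u\sqrt D$.
\begin{itemize}
\item[(i)] Almost surely,
$$
\limsup_{n\to\infty}\frac{|S_n|}{\sqrt n\,\log\log n}\le v
\qquad\text{and}\qquad
\sup_n\int e^{\theta|x|}\,d\A_n<\infty\quad\text{for all }\theta<1/v .
$$
\item[(ii)] Suppose that $\Ab_n$ converges weakly to a probability measure $\nu$. This is the case, with $\nu=\mathcal N(0,\sigma^2)$, if the central limit theorem holds. Then almost surely, for all $0\le\theta<1/v$,
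$$
\lim_{n\to\infty}\kappa_\theta(\A_n,\nu)=0,
$$
and $\int g\,d\A_n\to\int g\,d\nu$ for all continuous $g$ with $g(x)=O(e^{\theta|x|})$. In particular $\A_n\to\nu$ in the Wasserstein distance of every finite order.
\item[(iii)] For all $n$ we have $\E\,\kappa_0(\A_n,\Ab_n)\le22\,v\,D_n^{-1/3}$.
\end{itemize}
\end{theorem}

Theorem 8.1 of \cite{CCS} is the case $\theta=0$ of (ii), under the central limit theorem and with an absolutely summable auto-covariance. The hypothesis of (ii) is necessary, by dominated convergence. The next theorem, proved in Appendix \ref{example}, shows that the orders of growth in (i) and (ii) are the right ones.

\begin{theorem}\label{optimal}
There is a centred stationary ergodic process $(X_k)$ with values in $\{-1,1\}$ which satisfies (\ref{DEV}) with $D=10$ for every $\eta\in\,]0,1]$, and has the following properties for $u(x)=x$.\footnote{For $\eta<1$ take $u=T_1$, which agrees with $x$ on $\{-1,1\}$.} Its auto-covariance is absolutely summable, and the central limit theorem holds with $\sigma^2=\sum_{j\in\Z}\E(X_0X_j)>0$. Nevertheless, almost surely,
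$$
\limsup_{n\to\infty}\frac{S_n}{\sqrt n\,\log\log n}\ge\frac1{13},
\qquad
\limsup_{n\to\infty}\kappa_\theta\big(\A_n,\mathcal N(0,\sigma^2)\big)=\infty\quad\text{for all }\theta>13 .
$$
\end{theorem}

\noindent{\bf Remarks}. Taking $\eta=1$, we see that the threshold $1/v$ in Theorem \ref{main} cannot be replaced by $42/v$. We do not know the best numerical constant, nor whether the rate in (iii) is optimal.

Unbounded test functions have been treated for independent variables in \cite{BCH,IL}, and for martingales in \cite{Be}. The equivalence between the weak convergence of $\A_n$ and that of $\Ab_n$ goes back to \cite{BD} in the independent case. When a good strong approximation by Brownian motion is available, results of this kind can be transferred from the Gaussian case. Theorem \ref{main} cannot be obtained in this way, since the process of Theorem \ref{optimal} violates the law of the iterated logarithm.

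\medskip

The proof of Theorem \ref{main} rests on a lemma and a proposition. We again normalise $v=1$, and write $S_n^*=\max_{k\le n}|S_k|$. Note that $S_n^*/\sqrt n\in\Lip_n$.

\begin{lemma}\label{max}
For all $n$ we have $\E S_n^*\le7\sqrt n$.
\end{lemma}

\begin{proof}
Let $S'=\max_{k\le n}|S_{n+k}-S_n|$. It has the same law as $S_n^*$, and its variance is at most $n$. Hence
$$
\E\max(S_n^*,S')=\E S_n^*+\tfrac12\E|S_n^*-S'|\le\E S_n^*+\sqrt n .
$$
As $S_{2n}^*\le\max(S_n^*,S')+|S_n|$, we get $\E S_{2n}^*\le\E S_n^*+2\sqrt n$. Starting from $\E S_1^*\le1$, induction gives $\E S_{2^k}^*\le2^{1+k/2}/(\sqrt2-1)$. We conclude by monotonicity.
\end{proof}

\begin{proposition}\label{scales}
Fix an integer $a\ge1$ and let $M_k=S^*_{a2^k}/\sqrt{a2^k}$. Almost surely,
$$
\limsup_{N\to\infty}\frac{\max_{k\le N}M_k}{\log N}\le1
\qquad\text{and}\qquad
\sup_N\frac1N\sum_{k=1}^Ne^{\theta M_k}<\infty\quad\text{for all }\theta\in\,]0,1[ .
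$$
\end{proposition}

\begin{proof}
By Theorem \ref{tail} and Lemma \ref{max}, for every $\theta\in\,]0,1[$,
\begin{equation}\label{Mtail}
\sum_{k=1}^N\PP(M_k>t)\le C(\theta)\Big(Ne^{-\theta t}+\frac1t\Big),\qquad t>0 .
\end{equation}
(For $t\le8$ it suffices to enlarge the constant.) Let $r>1$. We apply (\ref{Mtail}) with $\theta=1/r$, $N=\lfloor\exp(r^i)\rfloor$ and $t=r^{i+2}$. The right side is summable in $i$. By the Borel--Cantelli lemma, almost surely $\max_{k\le N}M_k\le r^3\log N$ for all large $N$. Letting $r\downarrow1$ proves the first assertion.

For the second one it is enough to treat a fixed $\theta$. Choose $\theta'\in\,]\theta,1[$ and set
$$
U_N=\frac1N\sum_{k=1}^Ne^{\theta\min(M_k,\,(\log N)/4)},\qquad
U_N'=\frac1N\sum_{k=1}^Ne^{\theta\min(M_k,\,(\log N)/\theta')} .
$$
By the first assertion, almost surely $U_N'=N^{-1}\sum_{k\le N}e^{\theta M_k}$ for all large $N$. For $1\le t\le(\log N)/\theta'$ we have $1/t\le Ne^{-\theta't}$. Thus (\ref{Mtail}) gives $N^{-1}\sum_{k\le N}\PP(M_k>t)\le Ce^{-\theta't}$ for $0\le t\le(\log N)/\theta'$. Integrating against $\theta e^{\theta t}dt$, we find
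$$
\E U_N\le C,\qquad \E|U_N'-U_N|\le CN^{-(\theta'-\theta)/4}.
$$
The Lipschitz constant of $U_N$ in the $j$-th variable, $j\le a2^N$, is at most
$$
N^{-3/4}\sum_{k:\,a2^k\ge j}(a2^k)^{-1/2}\le4N^{-3/4}j^{-1/2}.
$$
So (\ref{Y}) gives $\var U_N\le C(a)N^{-1/2}$. Along the powers of two, $U_N-\E U_N$ and $U_N'-U_N$ therefore tend to zero almost surely. This proves the assertion along the powers of two, and hence for all $N$, because the summands are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix an integer $q\ge1$ and let $\rho=\sqrt{1+1/q}$. The intervals $](a-1)2^k,a2^k]$, with $q<a\le2q$ and $k\ge1$, partition the integers $n>2q$. On such an interval the sum of the weights $1/n$ is at most one, and
$$
|S_n|/\sqrt n\le\rho\,S^*_{a2^k}/\sqrt{a2^k}.
$$
We apply Proposition \ref{scales} to each of the $q$ values of $a$. Since $k\sim\log_2n$, the upper limit in (i) is at most $\rho$, and $\sum_{j\le n}j^{-1}e^{\theta|S_j|/\sqrt j}=O(\log n)$ whenever $\rho\theta<1$. It remains to let $q\to\infty$.

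(ii) The weak convergence is obtained as in \cite{CCS}. If $g$ is $1$-Lipschitz, the Lipschitz constant of $\int g\,d\A_n$ in the $j$-th variable is at most $D_n^{-1}\sum_{k\ge j}k^{-3/2}\le3/(D_n\sqrt j)$. Hence
\begin{equation}\label{varA}
\var\int g\,d\A_n\le9/D_n .
\end{equation}
It follows that $\int g\,d(\A_n-\Ab_n)\to0$ almost surely along $n_i=\lfloor e^{i^2}\rfloor$. If $g$ is also bounded and $n_i\le n\le n_{i+1}$, then
$$
\Big|\int g\,d(\A_n-\A_{n_i})\Big|\le2\|g\|_\infty\big(1-D_{n_i}/D_{n_{i+1}}\big)\longrightarrow0 .
$$
Using a countable convergence-determining family of bounded Lipschitz functions, we see that $\A_n\to\nu$ weakly, almost surely.

Let $\theta<\theta'<1$. By (i) the integrals $\int e^{\theta'|x|}d\A_n$ are bounded, and by Fatou's lemma $\int e^{\theta'|x|}d\nu<\infty$. This gives the uniform integrability needed for the test functions $g$. It also shows that the integrand defining $\kappa_\theta(\A_n,\nu)$ is bounded by a random multiple of $e^{-(\theta'-\theta)|x|}$, uniformly in $n$. This integrand tends to zero almost everywhere, so dominated convergence applies. Finally, weak convergence together with the convergence of the $p$-th absolute moments is convergence in the Wasserstein distance of order $p$.

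(iii) Let $r=\lceil D_n^{1/3}\rceil$. The points $\pm i/(r-i)$, $0\le i<r$, delimit fewer than $2r$ bounded intervals $I$. If $x\in I$, the length of $I$ is at most $2(1+|x|)^2/r$. Put $\phi_I(x)=\int_0^x\one_I$. Let $g$ be $1$-Lipschitz with $g(0)=0$. Its linear interpolation at these points, extended by constants outside $[1-r,r-1]$, has the form $\sum_Ig_I\phi_I$ with $|g_I|\le1$. It differs from $g$ by at most $2(1+|x|)^2/r$ at every $x$. Since $\int(1+|x|)^2d\Ab_n\le4$, we get
$$
\E\,\kappa_0(\A_n,\Ab_n)\le\frac{16}r+\Big(2r\sum_I\var\int\phi_I\,d\A_n\Big)^{1/2}.
$$
Every sum $\sum_I\pm\phi_I$ is $1$-Lipschitz. Averaging (\ref{varA}) over the signs shows that the sum of the variances is at most $9/D_n$. Since $r\le2D_n^{1/3}$, the result follows.
\end{proof}

\section{Integrated periodogram}

Let $c(k)=\E(Y_1Y_{1+k})$ and $b=\|Y_1\|_\infty$. For $\omega\in[0,2\pi]$, the spectral distribution function
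$$
J(\omega)=c(0)\,\omega+2\sum_{k\ge1}c(k)\frac{\sin k\omega}k
$$
is estimated from the sample by
$$
\tilde J_n(\omega)=\frac1n\int_0^\omega\Big|\sum_{j=1}^ne^{-\mathrm ijs}\Big(Y_j-\frac{S_n}n\Big)\Big|^2ds .
$$
We denote by $J_n$ the same expression without the term $S_n/n$.

\begin{theorem}\label{perio}
Assume Devroye inequality (\ref{DEV}). Then $\sum_{k\ge1}|c(k)|/k<\infty$ and, for all $n\ge1$,
$$
\E\sup_{\omega\in[0,2\pi]}|\tilde J_n(\omega)-J(\omega)|^2\le b^2v^2\,\frac{(34+4\log n)^2}n .
$$
Conversely, there is $c_0>0$ with the following property. For every large $n$ there is a stationary ergodic process with values in $[-1,1]$, satisfying (\ref{DEV}) with $\eta=1$ and $D=65$, such that for $u(x)=x$
$$
\E|\tilde J_n(\pi/2)-J(\pi/2)|^2\ge c_0(\log n)^2/n .
$$
\end{theorem}

\noindent{\bf Remark}. Theorem 3.1 of \cite{CCS} assumes that $\sum|c(k)|/k<\infty$, and gives the order $(\log n)^{4/3}n^{-2/3}$ for a summable covariance. For Young towers with exponential tails, \cite{CG} uses Gaussian concentration to bound $\E\sup|J_n-J|$ by $C(\log n)^{3/2}n^{-1/2}$. We obtain $C(\log n)\,n^{-1/2}$ from the variance alone. Under conditions on higher cumulants the fluctuations are of order $n^{-1/2}$ \cite{Br}. The converse part shows that no bound depending only on $b$ and $v$ can reach that order.

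\begin{proof}[Proof of the upper bound]
By (\ref{Y}), for every $N$,
$$
\sum_{k=0}^Nc(k)^2=\E\Big(Y_1\sum_{k=0}^Nc(k)Y_{1+k}\Big)\le bv\Big(\sum_{k=0}^Nc(k)^2\Big)^{1/2}.
$$
So $\sum_{k\ge0}c(k)^2\le b^2v^2$, which implies the first claim. Let $\hat c(k)=n^{-1}\sum_{j\le n-k}Y_jY_{j+k}$. Then
$$
J_n(\omega)=\hat c(0)\,\omega+2\sum_{k=1}^{n-1}\hat c(k)\frac{\sin k\omega}k .
$$
We have $\E\hat c(k)=(1-k/n)c(k)$. After replacing each $Y_j$ by $T_b(Y_j)$, the function $\hat c(k)$ is $2b/n$-Lipschitz in each variable, so $\var\hat c(k)\le4b^2v^2/n$. The triangle inequality in $L^2(\PP)$ gives
$$
\big\|\sup_\omega|J_n-J|\big\|_2\le(2\pi+2+2\log n)\frac{2bv}{\sqrt n}
+\frac2n\sum_{k=1}^{n-1}|c(k)|+2\sum_{k\ge n}\frac{|c(k)|}k .
$$
By the Cauchy--Schwarz inequality, the last two terms add up to at most $(2+2\sqrt2)bv/\sqrt n$.

Next, $J_n$ and $\tilde J_n$ are primitives of $|p|^2$ and $|\tilde p|^2$ for two trigonometric polynomials $p,\tilde p$. By Parseval's identity, their norms in $L^2[0,2\pi]$ are at most $\sqrt{2\pi}\,b$, and the norm of $p-\tilde p$ is $\sqrt{2\pi}\,|S_n|/n$. Therefore
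\begin{equation}\label{mean}
\big\|\sup_\omega|\tilde J_n-J_n|\big\|_2\le4\pi b\,\|S_n/n\|_2\le4\pi bv/\sqrt n .
\end{equation}
We conclude using $8\pi+6+2\sqrt2<34$.
\end{proof}

For the lower bound, and again in the appendix, we use the Efron--Stein inequality \cite{BLM}. If $\Phi\in L^2$ is a function of countably many independent variables, and $\Phi^i$ does not depend on the $i$-th one, then
\begin{equation}\label{ES}
\var\Phi\le\sum_i\E(\Phi-\Phi^i)^2 .
\end{equation}
In particular, if $\Phi$ has oscillation at most $2d_i$ in the $i$-th variable, then $\var\Phi\le\sum_id_i^2$.

\begin{proof}[Proof of the lower bound]
Let $M=\lfloor n^{1/4}\rfloor$, $q=M^{-2}$ and $\rho=M^2/\sqrt n\le1$. For $i\in\Z$ take Bernoulli variables $B_i$ of parameter $q$ and uniform signs $\varepsilon_i,\zeta_i$, all independent. Put
$$
a_i=B_i\prod_{0<|l-i|\le M}(1-B_l),\qquad
A_i=T_1\Big(\frac{\zeta_{i+1}+\dots+\zeta_{i+n}}{\sqrt n}\Big).
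$$
Define a pattern $P_i$ by $P_i(i)=\rho A_i$, by $P_i(j)=\sin(\pi(j-i)/2)$ for $i<j\le i+M$, and by $P_i(j)=0$ elsewhere. Set $X_j=\sum_ia_i\varepsilon_iP_i(j)$. The patterns with $a_i=1$ have disjoint supports, so $|X_j|\le1$. The process is centred, stationary and finitely dependent.

Let $K$ have Lipschitz constants $L_j$. Replacing $B_i$ by $0$ has an effect only if $B_i=1$, and then only on the $X_j$ with $i-M\le j\le i+2M$. By (\ref{ES}), applied to the pairs $(B_i,\varepsilon_i)$,
$$
\var(K\mid\zeta)\le4q\sum_i\Big(\sum_{j=i-M}^{i+2M}L_j\Big)^2\le64\sum_jL_j^2 .
$$
The Lipschitz constant of $\E(K\mid\zeta)$ in $A_i$ is at most $q\rho L_i=L_i/\sqrt n$. Its oscillation in $\zeta_l$ is thus at most $2n^{-1}\sum_{l-n\le i<l}L_i$, and its variance is at most $\sum_jL_j^2$. This proves (\ref{DEV}) with $D=65$.

Write $Q(x)=\int_0^{\pi/2}|\sum_{j=1}^nx(j)e^{-\mathrm ijs}|^2ds$ and $\gamma=(1-q)^{2M}$, so that $\gamma\to1$ as $n\to\infty$. The signs $\varepsilon_i$ remove the cross terms, hence
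$$\E(J_n(\pi/2)\mid\zeta)=\frac{\gamma q}n\sum_iQ(P_i).$$
For $1\le i\le n-M$ we have, with a constant $Q_0$,
$$
Q(P_i)=Q_0+2\rho\Lambda A_i+\frac\pi2\rho^2A_i^2,\qquad
\Lambda=\sum_{k=1}^M\frac{\sin^2(k\pi/2)}k\ge\frac{\log M}2 .
$$
At most $2M$ other indices contribute, each with $Q(P_i)\le2\pi(M+1)$. Therefore
$$
\sqrt n\,\E(J_n(\pi/2)\mid\zeta)=\text{const}+2\gamma\Lambda\bar A+O(1),\qquad
\bar A=\frac1n\sum_{i=1}^{n-M}A_i,
$$
where $O(1)$ is bounded by a numerical constant. The variable $n^{-1/2}\sum_{l=1}^{2n}\zeta_l$ has variance $2$. Its covariance with $\bar A$ tends to $\int xT_1(x)\,d\mathcal N(0,1)>0$, so $\var\bar A$ is bounded below. It follows that $\var J_n(\pi/2)\ge c(\log n)^2/n$ for some $c>0$ and all large $n$. Inequality (\ref{mean}) transfers this bound to $\tilde J_n$.
\end{proof}

\appendix
\section{A process with fluctuations of size $\sqrt n\log\log n$}\label{example}

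This appendix proves Theorem \ref{optimal}. We bias a sequence of coin tosses by rare Haar functions of all scales, with exponentially distributed amplitudes.

\medskip
\noindent{\bf Construction}. Let $k_0$ be a large integer. Below, the constants $C$ do not depend on $k_0$. An index $\alpha=(k,i)$ consists of a level $k\ge k_0$ and a position $i\in\Z$. Define a unit vector of $\ell^2(\Z)$ by
$$
h_\alpha=2^{-k/2}\big(\one_{]i,\,i+2^{k-1}]}-\one_{]i+2^{k-1},\,i+2^k]}\big).
$$
Write $\beta\sim\alpha$ if $\beta=(k,i')$ with $0<|i-i'|<2^k$. Let $p_k=k^{-2/3}$ and $q_k=2^{-k}p_k$. Take Bernoulli variables $B_\alpha$ of parameter $q_k$, variables $\xi_\alpha$ with density $e^{-|x|}/2$, and variables $U_j$ uniform on $[-1,1]$, all independent. Set
$$
a_\alpha=B_\alpha\prod_{\beta\sim\alpha}(1-B_\beta),\qquad
W_j=\sum_{\alpha=(k,i)}a_\alpha T_k(\xi_\alpha)h_\alpha(j),\qquad
X_j=\operatorname{sign}(W_j-U_j).
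$$
At a given level, the $h_\alpha$ with $a_\alpha=1$ have disjoint supports. Hence $|W_j|\le\sum_{k\ge k_0}k2^{-k/2}\le1/2$. Given $(B,\xi)$, the $X_j$ are independent signs with means $W_j$. The process is centred. It is stationary and ergodic, being a factor of an independent identically distributed sequence.

\medskip
\noindent{\bf Devroye inequality}. Let $K$ have $\eta$-H\"older constants $L=(L_j)$, with $L_j=0$ outside $\{1,\dots,n\}$. Norms and scalar products are those of $\ell^2(\Z)$. On $\{-1,1\}^n$ the oscillation of $K$ in the $j$-th variable is at most $2L_j$. Thus $\var(K\mid W)\le\|L\|^2$, and $\E(K\mid W)=\Psi(W)$, where $\Psi$ is affine in each variable and $|\partial_j\Psi|\le L_j$ on $[-1,1]^n$. We must show that $\var\Psi(W)\le9\|L\|^2$.

Put $w_\alpha=\sum_jL_j|h_\alpha(j)|$. By Young's convolution inequality,
\begin{equation}\label{w}
\sum_iw_{(k,i)}^2\le2^k\|L\|^2 .
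\end{equation}
Let $\Psi^\alpha$ be the value of $\Psi(W)$ when $B_\alpha$ is replaced by $0$, and $\hat\Psi^\alpha$ its value when $\xi_\alpha$ is replaced by $0$. Inequality (\ref{ES}), applied to the pairs $(B_\alpha,\xi_\alpha)$, gives
\begin{equation}\label{split}
\var\Psi(W)\le2\sum_\alpha\E(\Psi(W)-\hat\Psi^\alpha)^2+2\sum_\alpha\E(\hat\Psi^\alpha-\Psi^\alpha)^2 .
\end{equation}

We begin with the second sum. The two configurations differ only if $B_\alpha=1$, and then only by the terms $\beta\sim\alpha$ which reappear when $B_\alpha$ is set to $0$. These terms have disjoint supports, so there are at most two of them. Hence
$$(\hat\Psi^\alpha-\Psi^\alpha)^2\le2B_\alpha\sum_{\beta\sim\alpha}B_\beta\xi_\beta^2w_\beta^2 .$$
By (\ref{w}), the second sum is at most $8\|L\|^2\sum_{k\ge k_0}p_k^2$.

For the first sum, let $f$ be Lipschitz with $f(0)=0$. The identity $\int_0^\infty f^2e^{-x}dx=2\int_0^\infty ff'e^{-x}dx$ yields the classical bound $\E f(\xi_\alpha)^2\le4\E f'(\xi_\alpha)^2$. We apply it with all the other variables fixed. With $g=\nabla\Psi(W)$, we get
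$$
\E(\Psi(W)-\hat\Psi^\alpha)^2\le4\,\E\big(a_\alpha(g\cdot h_\alpha)^2\big).
$$
Selberg's inequality (see \cite{Bo}) states that, for any finite family of unit vectors $h_\alpha$,
$$
\sum_\alpha\frac{(g\cdot h_\alpha)^2}{\sum_\beta|h_\alpha\cdot h_\beta|}\le\|g\|^2 .
$$
We apply it to the finite subfamilies of $\{h_\alpha:a_\alpha=1\}$. The denominators are at most $1+R_\alpha$, where $R_\alpha=\sum B_\beta|h_\alpha\cdot h_\beta|$, the sum being over the $\beta$ whose level differs from that of $\alpha$. Since $1\le(1+R_\alpha)^{-1}+R_\alpha$ and $|g\cdot h_\alpha|\le w_\alpha$, we obtain
$$
\sum_\alpha a_\alpha(g\cdot h_\alpha)^2\le\|L\|^2+\sum_\alpha B_\alpha R_\alpha w_\alpha^2 .
$$
Let $\alpha$ have level $k$ and $\beta$ level $l\ne k$. Then $|h_\alpha\cdot h_\beta|\le2^{-|k-l|/2}$. The product vanishes unless the shorter support straddles one of the three jumps of the other function, which leaves at most $3\cdot2^l$ positions for $\beta$. As $p_l\le(1+|k-l|)p_k$, it follows that
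$$\E R_\alpha\le3\sum_lp_l2^{-|k-l|/2}\le Cp_k .$$
Moreover $R_\alpha$ is independent of $B_\alpha$. Using (\ref{w}) and (\ref{split}), we conclude that
$$
\var\Psi(W)\le\Big(8+C\sum_{k\ge k_0}p_k^2\Big)\|L\|^2\le9\|L\|^2
$$
if $k_0$ is large enough.

\medskip
\noindent{\bf Covariance and central limit theorem}. Let $\phi_k(j)=2^{-k}(1-2^{-k}|j|)_+$, which is a probability on $\Z$. The parallelogram identity, applied to the indicators of the two halves of the support, gives
$$2^{-k}\sum_ih_{(k,i)}(0)h_{(k,i)}(j)=\phi_{k-1}(j)-\phi_k(j).$$
Since the $\xi_\alpha$ are symmetric, $\E(W_0W_j)=\sum_kb_k(\phi_{k-1}(j)-\phi_k(j))$, where
$$
b_k=p_k(1-q_k)^{2^{k+1}-2}\,\E\,T_k(\xi_\alpha)^2=2p_k+O(p_k^2).
$$
The sequence $(b_k)$ has bounded variation and tends to $0$. Summing by parts,
$$
\E(W_0W_j)=b_{k_0}\phi_{k_0-1}(j)+\sum_{k\ge k_0}(b_{k+1}-b_k)\phi_k(j).
$$
This is absolutely summable over $j\in\Z$, with sum zero. In particular
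\begin{equation}\label{small}
\var(W_1+\dots+W_n)=o(n).
\end{equation}
For $j\ne0$ we have $\E(X_0X_j)=\E(W_0W_j)$. So the auto-covariance of $(X_j)$ is absolutely summable, with sum $\sigma^2=1-\E W_0^2\ge3/4$.

Given $W$, the variables $X_j-W_j$ are independent, centred and bounded. By the ergodic theorem, the average of their conditional variances $1-W_j^2$ tends to $\sigma^2$ almost surely. Lindeberg's theorem, applied conditionally on $W$, and (\ref{small}) give the central limit theorem for $S_n$.

\medskip
\noindent{\bf Large fluctuations}. From now on $k_0$ is fixed and the constants may depend on it. Let $E_k$ be the event that $a_{(k,i)}=1$ and $\xi_{(k,i)}\ge\frac13\log k$ for some $i\in\,]-2^{k-2},0]$. At most one such $i$ exists, so
$$
\PP(E_k)=2^{k-2}q_k(1-q_k)^{2^{k+1}-2}\cdot\tfrac12k^{-1/3}\sim\frac1{8k}.
$$
The events $E_k$ are independent. Hence almost surely infinitely many of them occur.

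Let $I_k=\,]2^{k-4},2^{k-2}]\cap\Z$. On $E_k$, for $n\in I_k$, the contribution of level $k$ to $W_1+\dots+W_n$ is at least
$$\tfrac13n2^{-k/2}\log k\ge\tfrac1{12}\sqrt n\log k .$$
Let $r_{k,n}$ be $S_n$ minus this contribution. It is the sum of $\sum_{j\le n}(X_j-W_j)$, which is centred given $(B,\xi)$, and of the contributions of the other levels. The levels are independent and centred, and $E_k$ depends only on level $k$. Therefore
$$
\E(r_{k,n}^2\mid E_k)\le n+\var(W_1+\dots+W_n)\le Cn .
$$
Let $E_k'$ be the event that $|r_{k,n}|>\frac1{156}\sqrt n\log k$ for more than half of the $n\in I_k$. The inequalities of Chebyshev and Markov give
$$\PP(E_k\cap E_k')\le\frac C{k(\log k)^2},$$
which is summable. Thus almost surely, for infinitely many $k$, at least half of the $n\in I_k$ satisfy
$$
S_n\ge\tfrac1{13}\sqrt n\log k\ge\tfrac1{13}\sqrt n\log\log n .
$$
This proves the first lower bound. The weights $1/n$ of these integers add up to at least $3/8$, and $D_{2^{k-2}}\le k$. So, for the same values of $k$,
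$$
\int e^{\theta x}\,d\A_{2^{k-2}}\ge\tfrac38\,k^{\theta/13-1},
$$
which is unbounded if $\theta>13$. Since
$$\theta\,\kappa_\theta\big(\A_n,\mathcal N(0,\sigma^2)\big)\ge\int e^{\theta x}d\A_n-e^{\theta^2\sigma^2/2},$$
the proof of Theorem \ref{optimal} is complete. \qed

\begin{thebibliography}{99}

\bibitem{Be} B. Bercu, On the convergence of moments in the almost sure central limit theorem for martingales with statistical applications, \emph{Stochastic Process. Appl.} 111 (2004).

\bibitem{BCH} I. Berkes, E. Cs\'aki, L. Horv\'ath, Almost sure central limit theorems under minimal conditions, \emph{Statist. Probab. Lett.} 37 (1998).

\bibitem{BD} I. Berkes, H. Dehling, Some limit theorems in log density, \emph{Ann. Probab.} 21 (1993).

\bibitem{Bo} E. Bombieri, A note on the large sieve, \emph{Acta Arith.} 18 (1971).

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

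\bibitem{Br} D. R. Brillinger, Asymptotic properties of spectral estimates of second order, \emph{Biometrika} 56 (1969).

\bibitem{CCRV} J.-R. Chazottes, P. Collet, F. Redig, E. Verbitskiy, A concentration inequality for interval maps with an indifferent fixed point, \emph{Ergodic Theory Dynam. Systems} 29 (2009); arXiv:0801.3567.

\bibitem{CCS0} J.-R. Chazottes, P. Collet, B. Schmitt, Devroye inequality for a class of non-uniformly hyperbolic dynamical systems, \emph{Nonlinearity} 18 (2005).

\bibitem{CCS} J.-R. Chazottes, P. Collet, B. Schmitt, Statistical consequences of Devroye inequality for processes. Applications to a class of non-uniformly hyperbolic dynamical systems, \emph{Nonlinearity} 18 (2005); arXiv:math/0412167.

\bibitem{CG} J.-R. Chazottes, S. Gou\"ezel, Optimal concentration inequalities for dynamical systems, \emph{Comm. Math. Phys.} 316 (2012); arXiv:1111.0849.

\bibitem{CMU} J.-R. Chazottes, J. Moles, E. Ugalde, Gaussian concentration bound for potentials satisfying Walters condition with subexponential continuity rates, \emph{Nonlinearity} 33 (2020); arXiv:1902.07146.

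\bibitem{GRS} N. Gozlan, C. Roberto, P.-M. Samson, From dimension free concentration to the Poincar\'e inequality, \emph{Calc. Var. Partial Differential Equations} 52 (2015); arXiv:1305.4331.

\bibitem{GM} M. Gromov, V. D. Milman, A topological application of the isoperimetric inequality, \emph{Amer. J. Math.} 105 (1983).

\bibitem{IL} I. A. Ibragimov, M. A. Lifshits, On almost sure limit theorems, \emph{Teor. Veroyatnost. i Primenen.} 44 (1999).

\bibitem{T} M. Talagrand, A new isoperimetric inequality and the concentration of measure phenomenon, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1469, Springer, 1991.

\end{thebibliography}

\end{document}
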